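\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Am}{\mathbb A}
\newcommand{\Id}{\mathbb I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Av}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Kc}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Dp}{D_\parallel}
\newcommand{\Dn}{D_\perp}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Finite-Energy Solutions to an Anisotropic Doi Model]{Global Finite-Energy Weak Solutions to an Inhomogeneous Doi Model with Anisotropic or Degenerate Translational Diffusion}
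\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Doi model of E and Zhang for passive and active rods in two and three dimensions. Sieber constructed global weak solutions when the translational diffusivities $\Dp$ and $\Dn$ coincide and the initial number density is square integrable. We remove both restrictions. For all $\Dp,\Dn\ge0$, not both zero, and all data of finite energy, there is a global weak solution which satisfies the energy inequality with the full dissipation. This includes rods which diffuse only along their axes. The main step is to show that the viscous polymer stress, together with the diffusion, makes the number density square integrable at positive times.
\end{abstract}

\subjclass[2020]{35Q35; 76A15; 76D03; 35Q84; 35H20}
\keywords{Doi model; Active liquid crystals; Weak solutions; Anisotropic diffusion; Subelliptic estimates}

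\maketitle

\section{Introduction}

Solutions of rigid rodlike polymers become nematic at high concentration. Onsager \cite{Onsager} explained this by excluded volume effects. Doi's kinetic theory \cite{DE} describes the dynamics through the density $\psi(x,m,t)$ of rods with position $x\in\Omega\subset\R^d$ and orientation $m\in S:=\mathbb S^{d-1}$, where $d\in\{2,3\}$. E and Zhang \cite{EZ} adapted the theory to inhomogeneous flows by means of a nonlocal interaction potential. Their model couples a Smoluchowski equation for $\psi$ to a Navier--Stokes equation for the velocity $u$. The centres of the rods diffuse according to the tensor
\begin{equation}\label{A}
\Am(m):=\Dp\,m\otimes m+\Dn(\Id-m\otimes m).
\end{equation}
The two coefficients differ in practice. One has $\Dp=2\Dn$ for slender rods in dilute solution, while $\Dn$ is negligible in the tube model for entangled rods (cf.\ \cite[Chapters 8 and 9]{DE}).

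Zhang and Zhang \cite{ZZ} obtained local solutions for regular periodic data, and global ones for small Deborah and Reynolds numbers. Lions and Masmoudi \cite{LiMa} exploited the dissipative character of the viscous polymer stress to construct weak solutions to a Doi model without translational diffusion. For isotropic translational diffusion and no interaction potential, La \cite{La} proved global well-posedness for regular data on the two-dimensional torus, and Chen and Liu \cite{CL} constructed weak solutions for active rods without viscous polymer stress. Global existence for large data in the three-dimensional model of \cite{EZ} was raised as an open problem in \cite{EKL}.

The closest result is the main theorem of Sieber \cite{Sieber}. It provides global weak solutions on Lipschitz domains, with viscous and active stresses and a mollified Maier--Saupe potential. Besides finite energy, it requires
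\begin{equation}\label{old}
\Dp=\Dn>0\qquad\text{and}\qquad\omega(\cdot,0)\in L^2(\Omega),\qquad\text{where }\omega:=\int_S\psi\dd m.
\end{equation}
The equality $\Dp=\Dn$ is introduced there to simplify the notation, but the proof depends on it. For $d=3$, the energy bounds and the Sobolev embedding place the number density $\omega$ only in $L^{5/3}$ in space and time. This does not define the product $\psi\nabla_xu$ in the Smoluchowski equation. As in \cite{BS,CL}, the missing $L^2$ bound is obtained in \cite{Sieber} by testing with $\omega$. For the tensor \eqref{A}, this test produces the further term
\[
(\Dp-\Dn)\int_\Omega\nabla_x\omega\cdot\Div_x\int_S\psi\,m\otimes m\dd m\dd x,
\]
which has no sign and is not controlled by $\norm{\nabla_x\omega}_{L^2}^2$.

Main Theorem \ref{main} removes both conditions in \eqref{old}. It can be summarized as follows.
\begin{itemize}
\item A global weak solution exists for all $(\Dp,\Dn)\in[0,\infty)^2\setminus\{0\}$ and all data of finite energy. The set $\Omega$ is any bounded open set, and the interaction kernel is any symmetric Lipschitz function. In this generality the transport term is understood as a limit of truncations.
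\item Suppose that $\Dp\Dn>0$ and $\Omega$ is Lipschitz, or that $\Omega$ is of class $C^{1,1}$. Then $\omega\in L^2((\tau,T)\times\Omega)$ for $0<\tau<T$. Hence the equations and the no-flux condition hold for $t>0$ in the ordinary weak sense, without truncation. In other domains this is true in the interior.
\item The initial data are attained strongly, and the energy inequality holds with the full dissipation and without the additive constant that appears in \cite{Sieber}.
\end{itemize}
We do not treat uniqueness or the case $\Dp=\Dn=0$. In that case the gain of integrability is false, see Remark \ref{zero}.

Our starting point is that the viscous polymer stress dissipates exactly the $\psi$-weighted square of the divergence of the transport field on $\Omega\times S$. This allows finitely many steps of an iteration in the manner of Moser \cite{Moser}, which replaces the test with $\omega$. If $\Dp\Dn=0$, the iteration needs subelliptic Sobolev inequalities in mixed norms, up to the boundary. These belong to the circle of ideas of \cite{Hor,RS} and of velocity averaging \cite{GLPS}. We prove the versions we need from a pseudo-Poincar\'e inequality (cf.\ \cite{SC}). The truncation argument borrows from the theory of renormalized solutions \cite{BM,DL}, and the energy law is that of \cite{EZ,Sieber}.

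The paper is organized as follows. Section \ref{sec:model} states the model $(\mathcal P)$. Section \ref{sec:prelim} contains the Sobolev inequalities and the formal estimates. In Section \ref{sec:approx} we solve approximate problems $(\mathcal P_n)$ and bound their entropy, their number density and their oscillation in time. The main theorem is stated and proved in Section \ref{sec:limit}.

\subsection{The Doi model for active rods}\label{sec:model}
Let $M:=\Omega\times S$, and let $\nabla_m$ and $\Div_m$ be the surface gradient and divergence on $S$. For a vector field $w$ on $\Omega$ we put $(\nabla_xw)_{ij}=\partial_jw_i$ and
\[
q[w]:=\nabla_xw:m\otimes m,\qquad b[w]:=(\Id-m\otimes m)\nabla_xw\,m.
\]
The interaction potential and the chemical potential are
\[
V[\psi](z):=\int_MK(z,\tilde z)\psi(\tilde z)\dd\tilde z\quad(z\in M),\qquad\mu:=\log\psi+V[\psi].
\]
The model $(\mathcal P)$ consists of the equations
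\begin{subequations}\label{P}
\begin{gather}
\partial_tu+(u\cdot\nabla_x)u-\nu\Delta_xu+\nabla_xP=\Div_x\mathbb T-\kappa\int_S\psi\nabla_x\mu\dd m,\quad\Div_xu=0,\label{Pu}\\
\partial_t\psi+u\cdot\nabla_x\psi+\Div_m(\psi b[u])=\Div_x(\psi\Am\nabla_x\mu)+D_r\Div_m(\psi\nabla_m\mu),\label{Ppsi}\\
\mathbb T=\int_S\psi\Big[\lambda q[u]\,m\otimes m+\kappa\nabla_m\mu\otimes m+\kappa\alpha\big(m\otimes m-\tfrac1d\Id\big)\Big]\dd m,
\end{gather}
\end{subequations}
with initial values $(u_0,\psi_0)$. On $\partial\Omega$, both $u$ and the normal component of $\psi\Am\nabla_x\mu$ vanish. The three parts of $\mathbb T$ are the viscous, the elastic and the active stress. Throughout, we assume that
\begin{equation}\label{par}
\begin{gathered}
\nu,\kappa,\lambda,D_r>0,\qquad\alpha\in\R,\qquad\Dp,\Dn\ge0,\qquad\Dp+\Dn>0,\\
K:\overline M\times\overline M\to\R\ \text{ is symmetric and Lipschitz continuous.}
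\end{gathered}
\end{equation}

\begin{rmrk}
The system analysed in \cite{Sieber} is the case
\[
\nu=\frac{\gamma}{\mathrm{Re}},\quad\kappa=\frac{1-\gamma}{\mathrm{Re}\,\mathrm{De}},\quad\lambda=\frac{1-\gamma}{2\mathrm{Re}},\quad D_r=\frac1{\mathrm{De}},\quad\Dp=\Dn=\frac{\varepsilon^2}{\mathrm{De}},
\]
with $0<\gamma<1$ and $K=\xi\,\zeta_\varepsilon(x-\tilde x)|m\times\tilde m|^2$ for a mollifier $\zeta_\varepsilon$. Assumption \eqref{par} also allows Onsager's factor $|m\times\tilde m|$.
\end{rmrk}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $\F(s):=s(\log s-1)+1\ge0$ and
\[
Xf:=\big(\Am^{1/2}\nabla_xf,\ D_r^{1/2}\nabla_mf\big),\qquad L_wf:=w\cdot\nabla_xf+b[w]\cdot\nabla_mf.
\]
The matrix $\Am^{1/2}$ is smooth in $m$, so $X$ acts on distributions. The measure is omitted from integrals when it is clear. The momentum equation will be expressed through the form
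\begin{equation}\label{N}
\begin{split}
\Nc(u,\psi;w):={}&\int_\Omega(u\otimes u-\nu\nabla_xu):\nabla_xw\\
&-\int_M\psi\Big[\big(\lambda q[u]+\kappa(d+\alpha)\big)q[w]+\kappa L_wV[\psi]\Big].
\end{split}
\end{equation}

\subsection{Function spaces}
Let $\mathscr V$ be the space of divergence-free fields in $C_c^\infty(\Omega;\R^d)$. Its closures in $L^2$ and $H^1$ are $L^2_\sigma$ and $H^1_{0,\sigma}$. Functions of class $C^1$ on $\overline M$ are restrictions of $C^1$ functions on $\R^d\times S$, and $C_w$ denotes weak continuity in time. For a bounded open set $U$ we write $L^s_xL^\sigma_m:=L^s(U;L^\sigma(S))$, and similarly when time is included. We define
\[
\Hc(U):=\{g\in L^2(U\times S):Xg\in L^2\},\qquad\norm g_{\Hc(U)}^2:=\norm g_{L^2}^2+\norm{Xg}_{L^2}^2.
\]

\begin{defi}
A bounded open set $U\subset\R^d$ is \emph{admissible} if either $\Dp\Dn>0$ and $U$ is a Lipschitz domain, or $\Dp\Dn=0$ and $U$ is a union of open balls of one common radius.
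\end{defi}

Balls and bounded $C^{1,1}$ domains are admissible in both cases. We also fix the exponents
\begin{equation}\label{Q}
Q:=\begin{cases}5&\text{if }\Dp\Dn>0,\\7&\text{if }\Dp\Dn=0,\end{cases}\qquad p_*:=\frac Q{Q-2}\in\Big\{\frac53,\frac75\Big\}.
\end{equation}

\subsection{Frequently used identities and inequalities}
For $w\in\mathscr V$, the field $b[w]$ is tangent to $S$, and $\Div_mb[w]=\Div_xw-d\,q[w]=-d\,q[w]$. Hence
\begin{equation}\label{div}
\int_ML_wf=d\int_Mq[w]f\qquad\text{for all }f\in W^{1,1}(M).
\end{equation}
In particular $\int_Mq[w]=0$. By \eqref{div}, testing \eqref{Pu} with $w$ gives $\frac{\mathrm d}{\mathrm dt}\int_\Omega u\cdot w=\Nc(u,\psi;w)$. From \eqref{par} we obtain
\begin{equation}\label{V}
\norm{V[f]}_{W^{1,\infty}(M)}\le C\norm f_{L^1(M)}.
\end{equation}
If $f_n\rightharpoonup f$ in $L^1(M)$, the functions $V[f_n]$ are uniformly Lipschitz and converge pointwise. They therefore converge uniformly, and
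\begin{equation}\label{Vweak}
\int_Mf_nV[f_n]\to\int_MfV[f].
\end{equation}

\begin{lmm}[Sobolev inequalities]\label{sob}
Let $U$ be admissible, and let $2\le s_1<\frac{10}3$, $2\le s_2<\infty$ and $2\le s_3<4$. Then, for all $g\in H^1(U\times S)$,
\begin{equation}\label{sobineq}
\norm g_{L^{s_1}_xL^2_m}+\norm g_{L^2_xL^{s_2}_m}+\norm g_{L^{s_3}_xL^1_m}\le C\norm g_{\Hc(U)}.
\end{equation}
Every subset of $H^1(U\times S)$ which is bounded in $\Hc(U)$ is relatively compact in $L^2_{\rm loc}(U\times S)$.
\end{lmm}

\begin{proof}
The second norm is bounded by the Sobolev inequality on $S$. If $\Dp\Dn>0$, then $\Hc(U)=H^1(U\times S)$, and $x\mapsto\norm{g(x,\cdot)}_{L^2(S)}$ is controlled in $H^1(U)\hookrightarrow L^6(U)$. Together with Rellich's theorem, this proves the lemma in that case.

Now let $\Dp\Dn=0$. Let $\Pi_m$ be the orthogonal projection onto $\ker\Am(m)$. Its rank is $k=d-1$ if $\Dn=0$ and $k=1$ if $\Dp=0$. Put $N:=d+k\le5$. For $0<r\le1$ define
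\begin{gather*}
\Gamma_r(m):=\{v\in S:|\Pi_mv|<r\},\qquad B_r(m):=\{z\in\R^d:|z|<r,\ |\Pi_mz|<r^2\},\\
T_r(x,m):=\{x+sv:v\in\Gamma_r(m),\ 0<s<r,\ [x,x+sv]\subset U\}\subset x+B_r(m).
\end{gather*}
The surface measure $|\Gamma_r|$ is independent of $m$ and comparable to $r^k$. Moreover, $|B_r(m)|\le Cr^N$.

\emph{Step 1: a volume bound.} We claim that
\begin{equation}\label{vol}
|T_r(x,m)|\ge cr^N\qquad\text{for }(x,m)\in U\times S,\ 0<r\le\tfrac12.
\end{equation}
Let $e\in S$ and $0<c_0<1$. The set $\{v\in\Gamma_r(m):|v\cdot e|<c_0r\}$ has measure at most $Cc_0r^k$. For $k=1$ this holds because the whole band $\{|v\cdot e|<c_0r\}$ has measure at most $Cc_0r$. For $k=2$, the band is intersected with two caps of radius at most $2r$. We fix $c_0$ small. Since $\Gamma_r(m)=-\Gamma_r(m)$, the directions $v\in\Gamma_r(m)$ with $v\cdot e\ge c_0r$ then have measure at least $|\Gamma_r|/4$.

By admissibility, $x$ lies in a ball $B\subset U$ of a fixed radius $\rho$. Write its centre as $x+he$ with $e\in S$ and $0\le h<\rho$. Let $v\cdot e\ge c_0r$ and $0<s<\rho c_0r/2$. If $h<\rho/2$, then $x+sv\in B$ by the triangle inequality. If $h\ge\rho/2$, then $|sv-he|^2\le h^2-2shc_0r+s^2\le h^2$, and again $x+sv\in B$. Integration in polar coordinates gives \eqref{vol}.

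\emph{Step 2: a pseudo-Poincar\'e inequality.} For $r\le\frac12$, let $\Av_rg(x,m)$ be the mean of $g(\cdot,m)$ over $T_r(x,m)$. By \eqref{vol}, the operator $\Av_r$ is bounded on $L^2(U\times S)$. We show that
\begin{equation}\label{pp}
\norm{g-\Av_rg}_{L^2(U\times S)}\le Cr\norm{Xg}_{L^2(U\times S)}.
\end{equation}
By density we may assume that $g\in C^\infty\cap H^1(U\times S)$. For $v\in\Gamma_r(m)$ put
\[
m':=\operatorname{sgn}(m\cdot v)\,v\quad\text{if }\Dn=0,\qquad m':=\frac{m-(m\cdot v)v}{|m-(m\cdot v)v|}\quad\text{if }\Dp=0.
\]
Then $\Pi_{m'}v=0$, so $|v\cdot\xi|\le C|\Am(m')^{1/2}\xi|$ for all $\xi\in\R^d$. The shortest geodesic $\gamma_\tau=\gamma_\tau(m,v)$, $0\le\tau\le1$, from $m$ to $m'$ has length $\arcsin|\Pi_mv|\le2r$. The map $(m,v)\mapsto\gamma_\tau$ commutes with rotations. It therefore carries the measure $\mathbf 1_{\Gamma_r(m)}(v)\dd v\dd m$ to a rotation invariant measure on $S$. Thus
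\begin{equation}\label{inv}
\int_S\int_{\Gamma_r(m)}\varphi(\gamma_\tau(m,v))\dd v\dd m=|\Gamma_r|\int_S\varphi\qquad\text{for }\varphi\ge0.
\end{equation}

Let $0<s<r$ and $U_{s,v}:=\{x:[x,x+sv]\subset U\}$. We join $(x,m)$ to $(x+sv,m)$ by turning the rod to $m'$, translating it by $sv$, and turning it back. The fundamental theorem of calculus on these three pieces gives
\begin{multline*}
\int_{U_{s,v}}|g(x,m)-g(x+sv,m)|^2\dd x\\
\le Cr^2\int_U\Big[\int_0^1|Xg|^2(x,\gamma_\tau)\dd\tau+|Xg|^2(x,\gamma_1)\Big]\dd x.
\end{multline*}
By Jensen's inequality, \eqref{vol} and \eqref{inv}, it follows that
\begin{align*}
\norm{g-\Av_rg}_{L^2}^2&\le\frac C{r^N}\int_0^rs^{d-1}\int_S\int_{\Gamma_r(m)}\int_{U_{s,v}}|g(x,m)-g(x+sv,m)|^2\\
&\le Cr^{-N}r^d\,r^2|\Gamma_r|\,\norm{Xg}_{L^2}^2.
\end{align*}
This is \eqref{pp}.

At distance greater than $r$ from $\partial U$, the operator $\Av_r$ is a convolution in $x$ with an $L^1$ kernel which depends on $m$ only through a rotation. Hence \eqref{pp} shows that a set which is bounded in $\Hc(U)$ is locally $L^2$-equicontinuous under translations in $x$. The bound on $\nabla_mg$ gives equicontinuity in $m$. The compactness assertion follows from the Kolmogorov--Riesz theorem.

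\emph{Step 3: the first norm.} Let $r_j:=2^{-j}$, $h_0:=g$ and $h_j:=g-\Av_{r_j}g$ for $j\ge1$. We extend these functions by zero outside $U$. By \eqref{pp}, we have $\norm{h_j}_{L^2}\le Cr_j\norm g_{\Hc(U)}$. Induction on $i$ gives
\[
\Av_{r_i}g=\sum_{j=0}^{i-1}\Av_{r_i}\cdots\Av_{r_{j+1}}h_j.
\]
Each factor is an average at fixed $m$, and $B_{r_{j+1}}(m)+\dots+B_{r_i}(m)\subset B_{r_j}(m)$. We apply \eqref{vol} to the factor $\Av_{r_{j+1}}$ and let $i\to\infty$. This yields, almost everywhere,
\begin{equation}\label{pt}
|g|\le C\sum_{j\ge0}R_{r_j}|h_j|,\qquad R_rh(x,m):=r^{-N}\int_{B_r(m)}h(x+z,m)\dd z.
\end{equation}
For $s\ge2$, the inequalities of Minkowski and Young give
\[
\norm{R_rh}_{L^s_xL^2_m}\le\norm{R_rh}_{L^2_mL^s_x}\le Cr^{-N(1/2-1/s)}\norm h_{L^2}.
\]
Summing \eqref{pt}, we obtain $\norm g_{L^s_xL^2_m}\le C\norm g_{\Hc(U)}$ whenever $N(\frac12-\frac1s)<1$. This bounds the first norm in \eqref{sobineq}. It also bounds the third norm if $N\le4$.

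\emph{Step 4: the third norm for $N=5$.} Here $d=3$ and $\Dn=0$. Consider the operator $\overline R_rh:=\int_SR_rh\dd m$ on $L^2(\R^3\times S)$. The operator $\overline R_r\overline R_r^{\,*}$ is the convolution with
\[
\Lambda_r(z)=r^{-10}\int_S\big|B_r(m)\cap(z+B_r(m))\big|\dd m.
\]
The integrand is at most $Cr^5$, and it vanishes unless $|m\times z|<2r^2$. Hence
\[
\Lambda_r(z)\le Cr^{-5}\min\{1,r^4|z|^{-2}\},\qquad\norm{\Lambda_r}_{L^2(\R^3)}\le Cr^{-2}.
\]
By Young's inequality, $\norm{\overline R_r^{\,*}\varphi}_{L^2}^2=\int(\Lambda_r*\varphi)\varphi\le Cr^{-2}\norm\varphi_{L^{4/3}}^2$. Duality gives $\norm{\overline R_rh}_{L^4}\le Cr^{-1}\norm h_{L^2}$. We also have $\norm{\overline R_rh}_{L^2}\le C\norm h_{L^2}$. Therefore $\norm{\overline R_rh}_{L^{s_3}}\le Cr^{-\vartheta}\norm h_{L^2}$ with $\vartheta=2-4/s_3<1$. We integrate \eqref{pt} over $S$ and sum the resulting geometric series.
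\end{proof}

\begin{crllr}\label{parab}
Let $U$ be admissible. Consider a set of functions in $L^2_tH^1(U\times S)$, on a bounded time interval, which is bounded in $L^\infty_tL^2_{x,m}\cap L^2_t\Hc(U)$. Then it is bounded in
\begin{subequations}
\begin{alignat}{2}
&L^s_{t,x,m}&\qquad&\text{for }s<2(1+2/Q),\label{e1}\\
&L^{4\varrho}_tL^{12\varrho/5}_xL^{2\varrho}_m&&\text{for }1\le\varrho<43/42,\label{e2}\\
&L^s_{t,x}L^{2/p}_m&&\text{for }1\le p\le5/3,\ s<28/(11-p),\label{e3}\\
&L^{2+4/d}_{t,x}L^2_m&&\text{if }\Dp\Dn>0.\label{e4}
\end{alignat}
\end{subequations}
\end{crllr}

\begin{proof}
If $\Dp\Dn>0$, then \eqref{e1} and \eqref{e4} follow from the usual parabolic embedding. It is applied to $g$ on $U\times S$, which has dimension at most five, and to $\norm g_{L^2_m}$ on $U$.

For the remaining claims, let $a_1,a_2,a_3\ge0$ with $a:=a_1+a_2+a_3\le1$. H\"older's inequality, with weight $a_i$ on the $i$-th norm in \eqref{sobineq}, gives $\norm g_{L^s_xL^\sigma_m}\le C\norm g_{L^2}^{1-a}\norm g_{\Hc(U)}^a$, provided that
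\[
\frac1s>\frac12-\frac{a_1}5-\frac{a_3}4,\qquad\frac1\sigma>\frac{1-a_2+a_3}2.
\]
Equality is allowed in the second condition if $a_2=0$. The set is therefore bounded in $L^{2/a}_tL^s_xL^\sigma_m$. The claims follow from these choices:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&(a_1,a_2,a_3)&\frac a2&\frac12-\frac{a_1}5-\frac{a_3}4&\frac{1-a_2+a_3}2\\\hline
\eqref{e1},\ Q=7&(\frac59,\frac29,0)&\frac7{18}&\frac7{18}&\frac7{18}\\
\eqref{e2}&(\frac{20}{43},\frac1{43},0)&\frac14\cdot\frac{42}{43}&\frac5{12}\cdot\frac{42}{43}&\frac12\cdot\frac{42}{43}\\
\eqref{e3}&(\frac{25-15p}{14},0,p-1)&\frac{11-p}{28}&\frac{11-p}{28}&\frac p2
\end{array}
\]
\end{proof}

\subsection{Formal estimates}
The energy of the system is
\[
\En(u,\psi):=\frac12\int_\Omega|u|^2+\kappa\int_M\Big[\F(\psi)+\frac12\psi V[\psi]\Big].
\]
Testing \eqref{Pu} with $u$ and \eqref{Ppsi} with $\kappa\mu$ formally gives
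\[
\frac{\mathrm d}{\mathrm dt}\En+\nu\int_\Omega|\nabla_xu|^2+\lambda\int_M\psi q[u]^2+\kappa\int_M\psi|X\mu|^2=-\kappa\alpha\int_M\psi q[u].
\]
Now test \eqref{Ppsi} with $p\psi^{p-1}$. By \eqref{div}, the velocity contributes only $d(p-1)\int_Mq[u]\psi^p$, and
\[
\int_0^T\!\!\int_M|q[u]|\psi^p\le\Big(\int_0^T\!\!\int_M\psi q[u]^2\Big)^{1/2}\Big(\int_0^T\!\!\int_M\psi^{2p-1}\Big)^{1/2}.
\]
The first factor is controlled by the dissipation. By \eqref{e1}, the diffusion controls the powers of $\psi$ below $p(1+2/Q)$. This number exceeds $2p-1$ precisely if $p<p_*$. On the other hand, \eqref{e3} will give $\omega\in L^2$ as soon as $p>\frac{11}8$. The argument closes because $\frac{11}8<\frac75\le p_*$.

\section{Galerkin approximations}\label{sec:approx}

\textit{\textbf{Assumptions on the data and the domain.}} In addition to \eqref{par}, we assume from now on that
\begin{equation}\label{data}
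\begin{gathered}
\Omega\subset\R^d\text{ is open and bounded},\qquad d\in\{2,3\},\\
u_0\in L^2_\sigma,\qquad\psi_0\ge0,\qquad\F(\psi_0)\in L^1(M).
\end{gathered}
\end{equation}
Constants $C$ may depend on the data and on a time $T$. Unless stated otherwise, they do not depend on $n$.

Choose an $L^2$-orthonormal sequence $(w_j)\subset\mathscr V$ whose span is dense in $\mathscr V$ for the $C^1$ norm. Let $W_n:=\operatorname{span}\{w_1,\dots,w_n\}$. Define $X_n$ like $X$, with $\Am+\frac1n\Id$ in place of $\Am$. Then $|Xf|\le|X_nf|$.

\smallskip
$(\mathcal P_n)$ Find $u_n$ and $\psi_n$ such that, for every $T>0$,
\begin{gather*}
u_n\in C^1([0,T];W_n),\qquad\partial_t\psi_n\in L^2(0,T;H^1(M)'),\\
\psi_n\in C([0,T];L^2(M))\cap L^2(0,T;H^1(M)),
\end{gather*}
and
\begin{subequations}
\begin{alignat}{2}
\frac{\mathrm d}{\mathrm dt}\int_\Omega u_n\cdot w&=\Nc(u_n,\psi_n;w)&\qquad&\forall w\in W_n,\label{Pnu}\\
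\langle\partial_t\psi_n,\theta\rangle+\int_MJ_n\cdot X_n\theta&=\int_M\psi_nL_{u_n}\theta&&\forall\theta\in H^1(M).\label{Pnpsi}
\end{alignat}
\end{subequations}
Here $V_n:=V[\psi_n]$ and $J_n:=X_n\psi_n+\psi_nX_nV_n$. The value $u_n(0)$ is the $L^2$ projection of $u_0$ onto $W_n$, and $\psi_n(0):=\min\{\psi_0,n\}$.

\smallskip
We write $q_n:=q[u_n]$ and $\omega_n:=\int_S\psi_n\dd m$. Since $\F(\psi_n(0))\le\F(\psi_0)$, dominated convergence gives
\begin{equation}\label{E0}
\En(u_n(0),\psi_n(0))\to\En(u_0,\psi_0).
\end{equation}

\subsection{Existence of solutions to $(\mathcal P_n)$}

\begin{lmm}\label{local}
Problem $(\mathcal P_n)$ has a solution on a maximal interval $[0,T_n)$. It satisfies $\psi_n\ge0$ and $\int_M\psi_n(t)=\int_M\psi_n(0)$. If $T_n<\infty$, then $\norm{u_n(t)}_{L^2}$ is unbounded on $[0,T_n)$.
\end{lmm}

\begin{proof}
Let $\tau\le1$ and $G\in L^2(0,\tau;H^1(M)')$. By Lions' theorem \cite[Chapter 3]{LM}, the problem $\langle\partial_t\psi,\theta\rangle+\int_MX_n\psi\cdot X_n\theta=\langle G,\theta\rangle$ with $\psi(0)\in L^2(M)$ has a unique solution in the above class, and
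\[
\norm\psi_{C([0,\tau];L^2)}\le C_n\big(\norm{\psi(0)}_{L^2}+\norm G_{L^2(0,\tau;H^1(M)')}\big).
\]
Put $Z:=W_n\times L^2(M)$. Given $(v,\phi)\in C([0,\tau];Z)$, we solve this problem with
\[
\langle G,\theta\rangle:=\int_M\phi\,\big(L_v\theta-X_nV[\phi]\cdot X_n\theta\big),
\]
and we define $u$ by integrating $\Nc(v,\phi;\cdot)|_{W_n}$ in time. By \eqref{V}, both right-hand sides are sums of bounded linear and bilinear expressions on $Z$. On each ball, the map $(v,\phi)\mapsto(u,\psi)$ therefore has Lipschitz constant $O(\sqrt\tau)$. Banach's theorem gives a solution on an interval whose length depends only on $n$ and on the norm of the data in $Z$.

Testing \eqref{Pnpsi} with $\min\{\psi_n,0\}$ and applying Gronwall's lemma gives $\psi_n\ge0$. The choice $\theta=1$ gives conservation of mass, so $X_nV_n$ is bounded by \eqref{V}. Suppose that $T_n<\infty$ and that $u_n$ is bounded in $L^2$, hence in $W^{1,\infty}$. Then the test function $\psi_n$ gives $\frac{\mathrm d}{\mathrm dt}\norm{\psi_n}_{L^2}^2\le C_n\norm{\psi_n}_{L^2}^2$. The solution stays bounded in $Z$ and can be continued, which is a contradiction.
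\end{proof}

In particular, $\norm{V_n(t)}_{W^{1,\infty}(M)}\le C$ for all $n$ and $t$. The uniform estimates for $\psi_n$ rest on the following identity.

\begin{lmm}\label{chain}
Let $\beta\in C^2([0,\infty))$ have a bounded second derivative, and put $\pi(s):=s\beta'(s)-\beta(s)$. For $0\le t_0<t_1<T_n$ and $\theta\in C^1([t_0,t_1]\times\overline M)$,
\begin{multline}\label{R}
\Big[\int_M\beta(\psi_n)\theta\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_MJ_n\cdot\big(\theta\beta''(\psi_n)X_n\psi_n+\beta'(\psi_n)X_n\theta\big)\\
=\int_{t_0}^{t_1}\!\!\int_M\Big[\beta(\psi_n)(\partial_t\theta+L_{u_n}\theta)+d\,q_n\pi(\psi_n)\theta\Big].
\end{multline}
\end{lmm}

\begin{proof}
We test \eqref{Pnpsi} with $\beta'(\psi_n)\theta\in L^2_tH^1(M)$. The time derivative is treated by the usual chain rule, which follows by mollification in time. Since $\pi'(s)=s\beta''(s)$, we have $\pi(\psi_n)\in W^{1,1}(M)$ for a.e.\ $t$, and
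\[
\psi_nL_{u_n}\big(\beta'(\psi_n)\theta\big)=L_{u_n}\big(\pi(\psi_n)\theta\big)+\beta(\psi_n)L_{u_n}\theta.
\]
It remains to apply \eqref{div}.
\end{proof}

\subsection{A uniform entropy estimate}

\begin{lmm}\label{energy}
We have $T_n=\infty$ and $\sqrt{\psi_n}\in L^2(0,T;H^1(M))$ for all $T$. Put $Y_n:=2X_n\sqrt{\psi_n}+\sqrt{\psi_n}X_nV_n$, so that $J_n=\sqrt{\psi_n}Y_n$. Then, for $0\le t_0<t_1$,
\begin{equation}\label{En}
\big[\En(u_n,\psi_n)\big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\Big[\nu\int_\Omega|\nabla_xu_n|^2+\int_M\big(\lambda\psi_nq_n^2+\kappa|Y_n|^2\big)\Big]=-\kappa\alpha\int_{t_0}^{t_1}\!\!\int_M\psi_nq_n.
\end{equation}
Moreover,
\begin{multline}\label{B}
\sup_{[0,T]}\Big[\int_\Omega|u_n|^2+\int_M\F(\psi_n)\Big]+\int_0^T\!\!\int_\Omega|\nabla_xu_n|^2\\
+\int_0^T\!\!\int_M\big(\psi_nq_n^2+|Y_n|^2+|X_n\sqrt{\psi_n}|^2\big)\le C.
\end{multline}
\end{lmm}

\begin{proof}
Let $t_1<T_n$. We use \eqref{R} with $\theta=1$ and $\beta=\F(\cdot+\delta)$. Then $\beta''(s)=1/(s+\delta)$ and $\pi(s)=s-1+\delta-\delta\log(s+\delta)$. As $\delta\searrow0$, the term $|X_n\psi_n|^2/(\psi_n+\delta)=4|X_n\sqrt{\psi_n+\delta}|^2$ increases. All other terms converge by dominated convergence. Hence $\sqrt{\psi_n}\in L^2_tH^1(M)$, and
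\[
\Big[\int_M\F(\psi_n)\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_MY_n\cdot2X_n\sqrt{\psi_n}=d\int_{t_0}^{t_1}\!\!\int_M\psi_nq_n.
\]
Since $K$ is symmetric, testing \eqref{Pnpsi} with $V_n$ gives
\[
\Big[\frac12\int_M\psi_nV_n\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_MY_n\cdot\sqrt{\psi_n}X_nV_n=\int_{t_0}^{t_1}\!\!\int_M\psi_nL_{u_n}V_n.
\]
We multiply both identities by $\kappa$ and add \eqref{Pnu} tested with $u_n$. The two right-hand sides cancel the corresponding terms of \eqref{N}, and \eqref{En} follows.

By conservation of mass, $|\kappa\alpha\int_M\psi_nq_n|\le\frac\lambda2\int_M\psi_nq_n^2+C$. The interaction energy and $\norm{\sqrt{\psi_n}X_nV_n}_{L^2(M)}$ are bounded as well. With \eqref{E0}, this proves \eqref{B} on $[0,T]\cap[0,T_n)$. Lemma \ref{local} then shows that $T_n=\infty$.
\end{proof}

\subsection{Regularity of the polymer number density}
Let $\Omega_*:=\overline\Omega$ if $\Omega$ is admissible, and $\Omega_*:=\Omega$ otherwise. We put $f_n:=1+\psi_n$ and extend $\omega_n$ by zero outside $\Omega$.

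\begin{lmm}[Gain of integrability]\label{gain}
Let $1<\bar p<p_*$ and $I:=(0,T]$. If $\psi_0\in L^{\bar p}(M)$, we also allow $I:=[0,T]$. Then, for $p=\bar p$ and every compact set $\Kc\subset I\times\Omega_*$,
\begin{equation}\label{Hp}
\sup_{t\in[0,T]}\int_M\mathbf 1_\Kc f_n^p+\int_0^T\!\!\int_M\mathbf 1_\Kc|Xf_n^{p/2}|^2\le C(\Kc,p).
\end{equation}
The sequence $(\omega_n)$ is bounded in $L^r(\Kc)$ for $r<14\bar p/(11-\bar p)$. If $\Dp\Dn>0$, it is also bounded there for $r=(1+2/d)\bar p$.
\end{lmm}

\begin{proof}
For $p=1$, the estimate \eqref{Hp} follows from \eqref{B}. Put
\[
\delta:=\min\Big\{\frac1{50},\ \frac14\Big(1-\frac{\bar p}{p_*}\Big)\Big\}.
\]
We assume that \eqref{Hp} holds for some exponent $p_0\in[1,\bar p)$ and all $\Kc$. We prove it for $p:=\min\{p_0+\delta,\bar p\}$ and all $\Kc$. After finitely many such steps we reach $\bar p$. Since $p_0(1+2/Q)-(2p_0-1)=1-p_0/p_*\ge4\delta$, we have
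\begin{equation}\label{step}
2p-1<p_0(1+2/Q),\qquad\varrho:=p/p_0\le51/50<43/42.
\end{equation}

\emph{Step 1: consequences of the hypothesis.} Let $\Kc'\subset I\times\Omega_*$ be compact. Its part in $[0,T]\times\Omega$ is covered by finitely many cylinders $[t_0,T]\times U$ with closure in $I\times\Omega_*$. Here $U=\Omega$ if $\Omega$ is admissible, and $U$ is a ball otherwise. On each cylinder we apply Corollary \ref{parab} to $f_n^{p_0/2}$. By \eqref{e1}, \eqref{e2} and \eqref{step},
\[
\int_0^T\!\!\int_M\mathbf 1_{\Kc'}f_n^{2p-1}\le C,\qquad\Big\lVert\mathbf 1_{\Kc'}\int_Sf_n^p\dd m\Big\rVert_{L^2(0,T;L^{6/5}(\Omega))}\le C.
\]
By \eqref{B}, the sequence $(u_n)$ is bounded in $L^2(0,T;L^6(\Omega))$, and $\int_0^T\!\int_Mf_nq_n^2\le C$. We write $|q_n|f_n^p=|q_n|f_n^{1/2}\cdot f_n^{p-1/2}$ and obtain from H\"older's inequality that
\begin{equation}\label{rhs}
\int_0^T\!\!\int_M\mathbf 1_{\Kc'}\big(1+|u_n|+|q_n|\big)f_n^p\le C.
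\end{equation}

\emph{Step 2: the local estimate.} Choose a $C^1$ function $\eta=\eta(t,x)$ on $[0,T]\times\overline\Omega$ with $0\le\eta\le1$, with $\eta=1$ on $\Kc$, and with compact support $\Kc'\subset I\times\Omega_*$. We use \eqref{R} with $t_0=0$, $\theta=\eta^2$ and $\beta(s)=(1+s)^p$. This is allowed because $p<2$. Put $g:=f_n^{p/2}$. Since $|X_nV_n|\le C$, we have pointwise
\begin{gather*}
\beta''(\psi_n)J_n\cdot X_n\psi_n\ge\tfrac{4(p-1)}p|X_ng|^2-Cg|X_ng|,\\
|\beta'(\psi_n)J_n|\le C\big(g|X_ng|+g^2\big),\qquad|\pi(\psi_n)|\le Cg^2.
\end{gather*}
We also have $|X_n\theta|\le C\eta$. As $\eta$ does not depend on $m$, the term $L_{u_n}\theta=2\eta\,u_n\cdot\nabla_x\eta$ contains no velocity gradient. Young's inequality now gives
\begin{multline*}
\sup_{[0,T]}\int_M\eta^2g^2+\int_0^T\!\!\int_M\eta^2|X_ng|^2\\
\le C\int_M\eta(0)^2(1+\psi_0)^p+C\int_0^T\!\!\int_M\mathbf 1_{\Kc'}\big(1+|u_n|+|q_n|\big)f_n^p.
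\end{multline*}
The first term on the right vanishes if $0\notin I$, and it is finite by assumption otherwise. The second is bounded by \eqref{rhs}. This completes the induction.

\emph{Step 3: the number density.} With $g:=f_n^{\bar p/2}$ we have
\[
\omega_n\le\norm g_{L^{2/\bar p}_m}^{2/\bar p}\le C\norm g_{L^2_m}^{2/\bar p}.
\]
The bounds for $\omega_n$ follow from \eqref{e3} and \eqref{e4}, applied on the cylinders of Step 1.
\end{proof}

\subsection{Time regularity}
Lemma \ref{gain} gives no information near $t=0$ for general data, or near a boundary which is not admissible. There we use the equation itself to show that large values of $\psi_n$ contribute little to the transport term. For $\ell\ge1$ define
\[
Q_\ell(s):=\frac{\ell s}{\ell+s},\qquad e_\ell(s):=s-Q_\ell(s)=\frac{s^2}{\ell+s},\qquad\epsilon_\ell:=\sup_{s\ge0}\Big(\frac{e_\ell(s)}{1+\F(s)}\Big)^{1/2}.
\]
We have $\epsilon_\ell\to0$ as $\ell\to\infty$, because $e_\ell(s)\le\min\{s,s^2/\ell\}$ and $\F$ is superlinear.

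\begin{lmm}\label{tail}
For $0\le t_0<t_1\le T$ and $\theta\in C^1([t_0,t_1]\times\overline M)$,
\begin{equation}\label{taileq}
\Big|\int_{t_0}^{t_1}\!\!\int_M\big(\psi_n-Q_\ell(\psi_n)\big)L_{u_n}\theta\Big|\le C\epsilon_\ell\norm\theta_{C^1},
\end{equation}
where $C$ is independent of $n$ and $\ell$. For $\theta\in C^1(\overline M)$, the functions $t\mapsto\int_M\psi_n(t)\theta$ are equicontinuous on $[0,T]$. For each $j$, so are the functions $t\mapsto\int_\Omega u_n(t)\cdot w_j$.
\end{lmm}

\begin{proof}
Write $e=e_\ell$ and $\pi=se'-e$. From $e'=1-\ell^2/(\ell+s)^2$ and $e''=2\ell^2/(\ell+s)^3$ we find
\[
0\le\pi\le e\le s,\qquad s(e')^2\le2e,\qquad0\le s^2e''\le2e.
\]
By \eqref{B}, we have $\sup_{[0,T]}\int_Me(\psi_n)\le C\epsilon_\ell^2$. The Cauchy--Schwarz inequality, $J_n=\sqrt{\psi_n}Y_n$ and \eqref{B} therefore give
\[
\int_0^T\!\!\int_M\Big[|q_n|\pi(\psi_n)+e'(\psi_n)|J_n|+e''(\psi_n)\psi_n^2|X_nV_n|^2\Big]\le C\epsilon_\ell.
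\]
Next we take $\beta=e$ and $\theta=1$ in \eqref{R}. Young's inequality and the last estimate yield $\int_0^T\!\int_Me''(\psi_n)|X_n\psi_n|^2\le C\epsilon_\ell$. Consequently,
\[
\int_0^T\!\!\int_Me''(\psi_n)|J_n||X_n\psi_n|\le C\epsilon_\ell.
\]
Finally we take $\beta=e$ and a general $\theta$ in \eqref{R}. Every term other than the integral of $e(\psi_n)L_{u_n}\theta$ is now bounded by $C\epsilon_\ell\norm\theta_{C^1}$. This proves \eqref{taileq}.

Since $0\le Q_\ell\le\ell$, we infer from \eqref{Pnpsi}, \eqref{B} and \eqref{taileq} that
\[
\Big|\int_M\big(\psi_n(t_1)-\psi_n(t_0)\big)\theta\Big|\le C\big(\epsilon_\ell+\ell\,|t_1-t_0|^{1/2}\big)\norm\theta_{C^1}\qquad\text{for all }\ell\ge1.
\]
This gives the first equicontinuity statement. The second holds because $\Nc(u_n,\psi_n;w_j)$ is bounded in $L^2(0,T)$ by \eqref{B}.
\end{proof}

\section{Passage to the limit: existence of weak solutions}\label{sec:limit}

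\begin{thrm}[Main Theorem]\label{main}
Assume \eqref{par} and \eqref{data}. Then there is a pair $(u,\psi)$, defined for all $t\ge0$, with the following properties for every $T>0$.

\smallskip
\textup{i) Weak solution.} We have $\psi\ge0$, $\int_M\psi(t)=\int_M\psi_0$, and
\begin{gather*}
u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\qquad\psi\in C_w([0,T];L^1(M)),\\
\F(\psi)\in L^\infty(0,T;L^1(M)),\quad\sqrt\psi\in L^2(0,T;\Hc(\Omega)),\quad\sqrt\psi\,q[u]\in L^2((0,T)\times M).
\end{gather*}
As $t\searrow0$, the pair $(u(t),\psi(t))$ converges to $(u_0,\psi_0)$ strongly in $L^2\times L^1$. Put $Y:=2X\sqrt\psi+\sqrt\psi XV[\psi]$. For $0\le t_0<t_1$, $w\in\mathscr V$ and $\theta\in C^1([t_0,t_1]\times\overline M)$,
\begin{gather}
\Big[\int_\Omega u\cdot w\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\Nc(u,\psi;w),\label{wu}\\
\Big[\int_M\psi\theta\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_M\big(\sqrt\psi\,Y\cdot X\theta-\psi\partial_t\theta\big)=\lim_{\ell\to\infty}\int_{t_0}^{t_1}\!\!\int_MQ_\ell(\psi)L_u\theta.\label{wpsi}
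\end{gather}

\smallskip
\textup{ii) Energy inequality.} For $t_0=0$ and all $t_1>t_0$,
\begin{multline}\label{EI}
\big[\En(u,\psi)\big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\Big[\nu\int_\Omega|\nabla_xu|^2+\int_M\big(\lambda\psi q[u]^2+\kappa|Y|^2\big)\Big]\\
\le-\kappa\alpha\int_{t_0}^{t_1}\!\!\int_M\psi q[u].
\end{multline}
If $\Omega$ is admissible, this also holds for a.e.\ $t_0>0$ and all $t_1>t_0$.

\smallskip
\textup{iii) Regularity for positive times.} Let $U:=\Omega$ if $\Omega$ is admissible, and let $U\Subset\Omega$ be any open set otherwise. For $0<\tau<T$, $1\le p<p_*$ and $1\le r<\frac{49}{24}$,
\[
(1+\psi)^{p/2}\in L^\infty(\tau,T;L^2(U\times S))\cap L^2(\tau,T;\Hc(U)),\qquad\omega\in L^r((\tau,T)\times U).
\]
If $t_0>0$ and $\theta$ vanishes for $x\in\Omega\setminus U$, the right-hand side of \eqref{wpsi} equals the absolutely convergent integral
\begin{equation}\label{ord}
\int_{t_0}^{t_1}\!\!\int_M\psi\big(u\cdot\nabla_x\theta+b[u]\cdot\nabla_m\theta\big).
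\end{equation}
For admissible $\Omega$ there is thus no restriction on $\theta$.

\smallskip
\textup{iv) Regularity up to the initial time.} In each of the following cases we have $\omega\in L^2((0,T)\times\Omega)$, and the right-hand side of \eqref{wpsi} equals \eqref{ord} for all $t_0\ge0$ and all $\theta$:
\begin{enumerate}
\item[a)] $\Omega$ is admissible and $\psi_0\in L^p(M)$ for some $p>\frac{11}8$;
\item[b)] $\Dp\Dn>0$, $\Omega$ is a Lipschitz domain, and either $d=2$ or $\psi_0\in L^{6/5}(M)$;
\item[c)] $\Dp=\Dn$ and $\psi_0\in L^2(\Omega;L^1(S))$.
\end{enumerate}
In case \textup{c)}, moreover, $\omega\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$.
\end{thrm}

Case c) contains the setting of \cite{Sieber}.

\begin{proof}
We extract subsequences on $[0,T]$ without relabelling. A diagonal argument then gives one subsequence for all $T$.

\emph{Convergence of $u_n$.} By \eqref{B}, Lemma \ref{tail} and the Arzel\`a--Ascoli theorem, there is $u\in C_w([0,T];L^2_\sigma)$ such that $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. We also have $u_n\rightharpoonup u$ in $L^2(0,T;H^1_{0,\sigma})$. The embedding $H^1_{0,\sigma}\subset L^2_\sigma$ is compact. Hence, for each $\delta>0$, there is an index $i$ with
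\[
\norm v_{L^2}^2\le\delta\norm{\nabla_xv}_{L^2}^2+\sum_{j\le i}\Big|\int_\Omega v\cdot w_j\Big|^2\qquad\text{for all }v\in H^1_{0,\sigma}.
\]
It follows that $u_n\to u$ strongly in $L^2((0,T)\times\Omega)$.

\emph{Convergence of $\psi_n$.} The functions $\psi_n(t)$, $n\in\mathbb N$, $t\le T$, are uniformly integrable by \eqref{B}. Lemma \ref{tail} and the theorems of Arzel\`a--Ascoli and Dunford--Pettis provide $\psi\in C_w([0,T];L^1(M))$ with
\begin{equation}\label{weakt}
\psi_n(t)\rightharpoonup\psi(t)\quad\text{in }L^1(M)\quad\text{for every }t.
\end{equation}
Nonnegativity, conservation of mass and the entropy bound carry over to $\psi$.

To obtain strong convergence, fix $R>0$. Let $G_n$ be the set of times $t\le T$ at which $\sqrt{\psi_n(t)}\in H^1(M)$ and $\norm{\sqrt{\psi_n(t)}}_{\Hc(\Omega)}\le R$. By \eqref{B}, its complement in $[0,T]$ has measure at most $CR^{-2}$. For fixed $t$, the set $\{\psi_n(t):n\text{ such that }t\in G_n\}$ is relatively compact in $L^1_{\rm loc}(M)$, by Lemma \ref{sob} on balls. By uniform integrability it is relatively compact in $L^1(M)$. In view of \eqref{weakt},
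\[
\mathbf 1_{G_n}(t)\norm{\psi_n(t)-\psi(t)}_{L^1(M)}\to0\qquad\text{for every }t.
\]
Dominated convergence gives $\limsup_n\norm{\psi_n-\psi}_{L^1((0,T)\times M)}\le CR^{-2}$. Since $R$ is arbitrary,
\begin{equation}\label{strong}
\psi_n\to\psi\ \text{ in }L^1((0,T)\times M),\qquad\sqrt{\psi_n}\to\sqrt\psi\ \text{ in }L^2((0,T)\times M).
\end{equation}

By \eqref{V} and the bound on the mass, $V_n\to V[\psi]$ in $L^2(0,T;W^{1,\infty}(M))$. The matrices $(\Am+\frac1n\Id)^{1/2}$ do not depend on $x$ and converge uniformly to $\Am^{1/2}$. Together with \eqref{B} and \eqref{strong}, this yields
\begin{equation}\label{weak2}
X_n\sqrt{\psi_n}\rightharpoonup X\sqrt\psi,\qquad Y_n\rightharpoonup Y,\qquad\sqrt{\psi_n}\,q_n\rightharpoonup\sqrt\psi\,q[u]
\end{equation}
in $L^2((0,T)\times M)$. Indeed, each sequence is bounded in $L^2$ and converges to the stated limit in the sense of distributions. In the same way, $J_n$ converges weakly in $L^1$ to $\sqrt\psi\,Y=X\psi+\psi XV[\psi]$.

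\emph{The weak formulation.} For $w=w_j$, every term of \eqref{Pnu} converges after integration in time. For the viscous stress we write $\psi_nq_n=\sqrt{\psi_n}\cdot\sqrt{\psi_n}q_n$ and use \eqref{strong} and \eqref{weak2}. Density in the $C^1$ norm gives \eqref{wu} for all $w\in\mathscr V$.

Next we test \eqref{Pnpsi} with $\theta$, integrate over $(t_0,t_1)$, and replace $\psi_n$ by $Q_\ell(\psi_n)$ in the transport term. By \eqref{taileq}, the error is at most $C\epsilon_\ell\norm\theta_{C^1}$. For fixed $\ell$, we have $Q_\ell(\psi_n)\to Q_\ell(\psi)$ strongly in $L^2$ and $L_{u_n}\theta\rightharpoonup L_u\theta$ weakly in $L^2$. Letting $n\to\infty$, we see that the left-hand side of \eqref{wpsi} differs from $\int_{t_0}^{t_1}\!\int_MQ_\ell(\psi)L_u\theta$ by at most $C\epsilon_\ell\norm\theta_{C^1}$. Hence the limit in \eqref{wpsi} exists and has the asserted value.

\emph{Energy inequality.} The kinetic energy and the entropy are weakly lower semicontinuous. The interaction energy converges at every time by \eqref{Vweak} and \eqref{weakt}. The dissipation in \eqref{En} is lower semicontinuous under the weak convergences above, and the active term converges. Thus \eqref{EI} holds for every $t_0$ at which the energies converge. By \eqref{E0}, this includes $t_0=0$.

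Along a subsequence, $(u_n(t_0),\psi_n(t_0))$ converges strongly in $L^2\times L^1$ for a.e.\ $t_0>0$. If $\Omega$ is admissible, then $\psi_n(t_0)$ is bounded in $L^p(M)$ for some $p>1$ by Lemma \ref{gain}. By Vitali's theorem, the energies converge at these times as well. This proves ii).

\emph{Initial values.} By construction, $(u(0),\psi(0))=(u_0,\psi_0)$. From \eqref{EI} we obtain $\limsup_{t\searrow0}\En(u(t),\psi(t))\le\En(u_0,\psi_0)$. Weak continuity, lower semicontinuity and \eqref{Vweak} then force
\[
\norm{u(t)}_{L^2}\to\norm{u_0}_{L^2},\qquad\int_M\F(\psi(t))\to\int_M\F(\psi_0).
\]
In particular, $u(t)\to u_0$ in $L^2$. Since $\F''(s)=1/s$,
\[
\int_M\frac{(\psi(t)-\psi_0)^2}{4(\psi(t)+\psi_0)}\le\int_M\Big[\F(\psi(t))+\F(\psi_0)-2\F\Big(\frac{\psi(t)+\psi_0}2\Big)\Big].
\]
The right-hand side tends to zero, by lower semicontinuity applied to the last term. The Cauchy--Schwarz inequality gives $\psi(t)\to\psi_0$ in $L^1$. This completes i).

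\emph{Regularity of $\psi$ and $\omega$.} The bounds of Lemma \ref{gain} pass to the limit by \eqref{strong} and lower semicontinuity. We have $p_*\ge\frac75$, and $14\bar p/(11-\bar p)\to\frac{49}{24}$ as $\bar p\nearrow\frac75$. This gives the regularity stated in iii), and in particular $\omega\in L^2((\tau,T)\times U)$. Now
\[
\int_S\psi|L_u\theta|\dd m\le C\norm\theta_{C^1}\,\omega\,\big(|u|+|\nabla_xu|\big).
\]
The right-hand side is integrable wherever $\omega$ is square integrable. Since $Q_\ell(\psi)\nearrow\psi$, dominated convergence identifies the limit in \eqref{wpsi} with \eqref{ord}. This proves iii).

For iv) it remains to bound $\omega_n$ in $L^2((0,T)\times\Omega)$. In case a), we apply Lemma \ref{gain} with $I=[0,T]$ and $\frac{11}8<\bar p<\min\{p,p_*\}$. Then $14\bar p/(11-\bar p)>2$. In case b) with $d=3$, we take $\bar p=\frac65$, so that $(1+2/d)\bar p=2$. In case b) with $d=2$, we apply \eqref{e4} directly to $\sqrt{\psi_n}$. In case c), we test \eqref{Pnpsi} with $\omega_n$, as in \cite{Sieber}. The transport term vanishes, and
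\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{\omega_n}_{L^2}^2+\Dn\norm{\nabla_x\omega_n}_{L^2}^2\le C\norm{\omega_n}_{L^2}\norm{\nabla_x\omega_n}_{L^2}.
\]
By Gronwall's lemma, $(\omega_n)$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$.
\end{proof}

\begin{rmrk}[The range of diffusivities]\label{zero}
Assertions i) and iii) cannot both be extended to $\Dp=\Dn=0$, even in a ball. In that case $\omega$, extended by zero, would solve $\partial_t\omega+\Div_x(\omega u)=0$ and belong to $L^2((\tau,T)\times\R^d)$ for all $\tau>0$. By \cite{DL}, an $L^2$ solution of this equation with a divergence-free field $u\in L^2_tH^1_x$ is renormalized. Hence $\norm{\omega(t)}_{L^2}$ would take the same finite value for a.e.\ $t>0$. This forces $\omega(0)\in L^2(\Omega)$, which does not follow from \eqref{data}.
\end{rmrk}

\begin{rmrk}[Corners]
For $\Dn=0$, Lemma \ref{sob} is false in general Lipschitz domains. Let $U=(0,1)^d$ and
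\[
g(x,m):=\chi(m)\,\phi\big((m_1x_2-m_2x_1)/\delta\big).
\]
Here $\chi\not\equiv0$ is smooth and supported in $\{m_1>\frac12,\ m_2<-\frac12\}$, and $\phi\in C_c^\infty(-1,2)$ equals one on $[0,1]$. Then $m\cdot\nabla_xg=0$ and $|\nabla_mg|\le C$ on $U\times S$. Moreover, $g=\chi$ for $x_1+x_2\le\delta$ and $g=0$ for $x_1+x_2\ge4\delta$. Thus $\norm g_{\Hc(U)}\le C\delta$, whereas $\norm g_{L^s_xL^1_m}\ge c\delta^{2/s}$. No exponent $s>2$ is possible. This is why admissibility takes a different form in the degenerate case.
\end{rmrk}

\end{document}
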